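\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\UD}{\mathbb D}
\newcommand{\UH}{\mathbb H}
\newcommand{\LH}{\mathbb L}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\B}{\mathcal B}
\newcommand{\di}{\mathrm d}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\let\le=\leqslant
\let\ge=\geqslant

\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The John constant]{Functions with derivative in an annulus: Gevirtz's conjecture and the exact value of the John constant}
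\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The John constant is the largest number $\gamma$ such that every non-constant holomorphic function $f$ in the unit disk with $\sup|f'|\le\gamma\inf|f'|$ is univalent. Becker's criterion gives $\gamma\ge e^{\pi/2}\approx4.810$. Gevirtz [Proc. Amer. Math. Soc. {\bf 83} (1981) 476--478] found an upper bound, which he conjectured to be exact. We prove this conjecture: $\gamma=e^{\pi\beta_*}\approx7.188$, where $\beta_*\approx0.6278$ is the root of an explicit transcendental equation. We also show that in the half-plane Gevirtz's example is the only extremal function up to affine changes of variables, and that below the threshold $\gamma$ there are quasiconformal extensions with uniformly bounded dilatation. The proof treats the boundary values of $\log|f'|$ as a control and shows that an optimal control has exactly two switching points.
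\end{abstract}

\maketitle

\section{Introduction}

Univalence criteria for holomorphic functions in $\UD:=\{z:|z|<1\}$ are a classical part of Geometric Function Theory, see e.g.~\cite{AA}. One of the simplest comes from John's work on quasi-isometric mappings~\cite{John69,John76}. For a non-constant holomorphic function $f$ in $\UD$ put
$$
M_f:=\sup_{\UD}|f'|,\qquad m_f:=\inf_{\UD}|f'|.
$$
John showed that $f$ is univalent whenever $M_f/m_f$ is close enough to~$1$. The infimum $\gamma$ of $M_f/m_f$ over all non-constant non-univalent $f$ is called the \textsl{John constant}.

This leads to the problem: \textit{find the value of $\gamma$}, see \cite[Chapter~6]{HL} and~\cite{KS}. The bound $\gamma\ge e^{\pi/2}$ follows from Becker's criterion~\cite{Becker}, see \cite{AA,John76}, and we know of no better explicit lower bound. Yamashita~\cite{Yam} proved that $\gamma\le e^\pi$. In 1981, Gevirtz~\cite{Gev81} improved this to $\gamma\le e^{\pi\beta_*}$, where $\beta_*\approx0.6278$ is the only root in $(0,1]$ of the equation
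\begin{equation}\label{EQ_beta}
\frac{\pi}{e^{2\pi\beta}-1}=\sum_{n=1}^{\infty}\frac{n}{n^2+\beta^2}\,e^{-n\pi/(2\beta)}.
\end{equation}
He conjectured that his bound is the true value of $\gamma$, see the account in~\cite{KS}. In this paper we prove the conjecture, see Theorem~\ref{TH_main}, and find all extremal functions, see Theorem~\ref{TH_extremal}.

Our approach resembles that of Gumenyuk and Hotta~\cite{GH}, who found the sharp bound for the third coefficient in the class produced by Becker's construction. They regard a holomorphic function with values in a fixed convex set as a control and apply Pontryagin's Maximum Principle~\cite{Pontryagin}. The adjoint variable depends on the optimal control, and the requirement that the two be consistent determines both. In our problem the control is $\log f'$, the convex set is a strip, and the adjoint variable is a Cauchy integral.

A variational study of the extremal functions for John constants was carried out by Gevirtz~\cite{Gev89}. We claim no novelty for the passage to the half-plane, or for the fact that for an extremal function $|f'|$ takes only two values on the boundary, although we prove everything we use. The difficulty is to count the points at which $|f'|$ switches between these values. For this purpose we show in Sect.\,\ref{SS_max} that the derivative of the adjoint variable, multiplied by a suitable polynomial, has positive real part. In Sect.\,\ref{SS_extremal} this property rules out switching outside the arc that closes up into a loop, and an integration by parts then shows that there are exactly two switching points. An application to quasiconformal extensions is given in Sect.\,\ref{SS_qc}.

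\section{Becker's criterion and Gevirtz's example}\label{SS_example}

We work mostly in the half-plane $\UH:=\{z:\Im z>0\}$. The lower half-plane is denoted by~$\LH$, and closures are taken in~$\C$. For $\beta\in[0,1]$, let $\B_\beta$ be the convex set of all holomorphic functions $h:\UH\to\C$ with
$$
-\pi\beta\le\Re h\le0 .
$$
For $h\in\B_\beta$ the function $f_h(z):=\int_i^ze^{h(\zeta)}\di\zeta$ is $1$-Lipschitz, so it extends continuously to~$\overline\UH$. By the Schwarz\,--\,Pick Lemma,
\begin{equation}\label{EQ_Pick}
|h'(z)|\le\beta/\Im z,\qquad z\in\UH .
\end{equation}
The same lemma in $\UD$ gives $(1-|z|^2)|f''(z)/f'(z)|\le2\beta$ whenever $M_f\le e^{\pi\beta}m_f$. So the bound $\gamma\ge e^{\pi/2}$ is a consequence of the following result, which we quote only for comparison.

\begin{result}[\cite{Becker}]\label{TH_Becker}
Let $f$ be holomorphic and locally univalent in $\UD$, and suppose that $(1-|z|^2)|zf''(z)/f'(z)|\le k\le1$ for all $z\in\UD$. Then $f$ is univalent. If $k<1$, then $f$ has a $k$-quasiconformal extension to~$\C$.
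\end{result}

Gevirtz's example is the function
$$
G_\beta(z):=\int_0^z\Big(\frac{\zeta-1}{\zeta+1}\Big)^{i\beta}\di\zeta,\qquad z\in\overline\UH,\quad \beta\in(0,1],
$$
where the argument of $(\zeta-1)/(\zeta+1)$ is taken in $[0,\pi]$. Clearly, $\log G_\beta'\in\B_\beta$ and
\begin{equation}\label{EQ_symmetry}
G_\beta(-\bar z)=-\overline{G_\beta(z)}.
\end{equation}
Since we need the details of his computation, we reproduce it.

\begin{lemma}\label{LM_example}
The minimum of $\Re G_\beta$ on $[1,+\infty)$ is attained only at $x_\beta:=\coth\big(\pi/(4\beta)\big)$, and it equals
$$
\delta(\beta):=2\beta\bigg(\frac{\pi}{e^{2\pi\beta}-1}-\sum_{n=1}^{\infty}\frac{n\,e^{-n\pi/(2\beta)}}{n^2+\beta^2}\bigg).
$$
There is $\beta_*\in(0,2/3)$ such that $\delta>0$ on $(0,\beta_*)$, $\delta(\beta_*)=0$, and $\delta<0$ on $(\beta_*,1]$.
\end{lemma}

\begin{proof}
The substitutions $\zeta=\tanh(s/2)$ and $\zeta=\coth(s/2)$ give
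$$
\Re G_\beta(1)=e^{-\pi\beta}\int_0^\infty\frac{\cos\beta s\;\di s}{2\cosh^2(s/2)}=\frac{2\pi\beta}{e^{2\pi\beta}-1},\qquad
\Re G_\beta\big(\coth\tfrac t2\big)=\Re G_\beta(1)+\int_t^\infty\frac{\cos\beta s\;\di s}{2\sinh^2(s/2)} .
$$
As a function of $t>0$, the last integral has local minima at $t_j:=(\pi/2+2\pi j)/\beta$, $j\ge0$. Its values at these points increase strictly with~$j$, because $1/\sinh^2(s/2)$ decreases. Hence the minimum is attained only at~$t_0$. Termwise integration of $1/(2\sinh^2(s/2))=2\sum_{n\ge1} ne^{-ns}$ gives the value $\delta(\beta)$.

The $n$-th term of the series in~\eqref{EQ_beta} has logarithmic derivative
$$
\frac{n\pi}{2\beta^2}-\frac{2\beta}{n^2+\beta^2}\ge\frac\pi2-1>0,\qquad\beta\in(0,1].
$$
So $\delta(\beta)/\beta$ is strictly decreasing on $(0,1]$. It is positive for small $\beta$. It is negative for $\beta=2/3$, since $\pi/(e^{4\pi/3}-1)<0.05$ and $\frac9{13}e^{-3\pi/4}>0.06$.
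\end{proof}

We write $x_*:=x_{\beta_*}$. By~\eqref{EQ_symmetry} and Lemma~\ref{LM_example},
\begin{equation}\label{EQ_touch}
G_{\beta_*}(-x_*)=G_{\beta_*}(x_*).
\end{equation}

\begin{result}[\cite{Gev81}]\label{TH_Gevirtz}
The John constant satisfies $\gamma\le e^{\pi\beta_*}$.
\end{result}

Indeed, let $\beta\in(\beta_*,1]$. Then $\Re G_\beta(x_\beta)<0$, while $\Re G_\beta(x)\to+\infty$ as $x\to+\infty$. Hence $\Re G_\beta$ vanishes at some $z\in\UH$ with $\Re z>0$, and $G_\beta(z)=G_\beta(-\bar z)$ by~\eqref{EQ_symmetry}. It remains to restrict $G_\beta$ to a disk in $\UH$ containing both points.

\section{The value of the John constant}\label{SS_results}

Our main result shows that Theorem~\ref{TH_Gevirtz} cannot be improved.

\begin{theorem}\label{TH_main}
Let $f$ be a non-constant holomorphic function in $\UD$ such that
$$
\sup_\UD|f'|\le e^{\pi\beta_*}\inf_\UD|f'|,
$$
where $\beta_*$ is the root of~\eqref{EQ_beta} in $(0,1]$. Then $f$ is univalent, and its continuous extension to $\overline\UD$ is injective. Consequently, $\gamma=e^{\pi\beta_*}$.
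\end{theorem}

In the half-plane the threshold is the same, but injectivity on the boundary can fail, in essentially one way.

\begin{theorem}\label{TH_extremal}
Let $h\in\B_{\beta_*}$. Then $f_h$ is univalent in $\UH$. If $f_h(z_1)=f_h(z_2)$ for two distinct points $z_1,z_2\in\overline\UH$, then
$$
f_h(z)=A\,G_{\beta_*}(az+b)+B\quad\text{and}\quad\{az_1+b,\;az_2+b\}=\{-x_*,x_*\}
$$
for some $a>0$, $b\in\R$ and $A,B\in\C$.
\end{theorem}

\begin{remark}
No numerical computation is involved in the proofs beyond the two inequalities at the end of the proof of Lemma~\ref{LM_example}. The only information about the size of $\beta_*$ that we use is $\beta_*<\pi/4$.
\end{remark}

Both theorems are proved at the end of Sect.\,\ref{SS_extremal}.

\section{Relation between the disk and the half-plane}\label{SS_relation}

For $h\in\B_\beta$ and distinct $z_1,z_2\in\overline\UH$, put
$$
\Delta_h(z_1,z_2):=\frac{f_h(z_2)-f_h(z_1)}{z_2-z_1},
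$$
and let $c(\beta)$ be the infimum of $|\Delta_h(z_1,z_2)|$ over all such $h$, $z_1$, $z_2$. The function $c$ is non-increasing, and $c(\beta_*)=0$ by~\eqref{EQ_touch}. Therefore,
\begin{equation}\label{EQ_beta0}
\beta_0:=\inf\{\beta:c(\beta)=0\}\le\beta_*<2/3<\pi/4 .
\end{equation}
Our goal is to show that $\beta_0=\beta_*$.

\begin{lemma}\label{LM_existence}
We have $\beta_0>0$, and there exist $h\in\B_{\beta_0}$ and distinct $z_1,z_2\in\overline\UH$ with $f_h(z_1)=f_h(z_2)$. For any such $h,z_1,z_2$, the points $z_1$ and $z_2$ are real.
\end{lemma}

\begin{proof}
Choose $\beta_n\to\beta_0$, $h_n\in\B_{\beta_n}$ and points $z_{1,n},z_{2,n}$ with $\Delta_{h_n}(z_{1,n},z_{2,n})\to0$. Using affine automorphisms of $\UH$ and adding imaginary constants to $h_n$, we may assume that
$$
|z_{1,n}-z_{2,n}|=2,\qquad\Re(z_{1,n}+z_{2,n})=0,\qquad\Im h_n(i)=0 .
$$
If both points lie in $\{\Im z\ge2\}$, then by~\eqref{EQ_Pick}, $|h_n-h_n(z_{1,n})|\le1$ on the segment joining them, so that $|\Delta_{h_n}(z_{1,n},z_{2,n})|\ge e^{-\pi}\cos1$. Hence the points stay bounded. Along a subsequence they converge to distinct points $z_1,z_2$, and $h_n\to h\in\B_{\beta_0}$ locally uniformly in~$\UH$. The functions $f_{h_n}$ are $1$-Lipschitz, so they converge to $f_h$ uniformly on bounded subsets of~$\overline\UH$. Thus $f_h(z_1)=f_h(z_2)$. In particular, $h$ is not constant, and so $\beta_0>0$.

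Now suppose that $h\in\B_{\beta_0}$, $f_h(z_1)=f_h(z_2)$, $z_1\ne z_2$, and, say, $z_1\in\UH$. By Hurwitz's Theorem, for $t<1$ close to~$1$ the function $f_{th}-f_{th}(z_2)$ has a zero near~$z_1$. Then $c(t\beta_0)=0$, contrary to the definition of~$\beta_0$.
\end{proof}

To include the disk, we introduce one more parameter. For $q\in\overline\LH\setminus\{z_1,z_2\}$ let
$$
\Delta_h(z_1,z_2;q):=\frac{(z_1-q)(z_2-q)}{z_2-z_1}\int_{z_1}^{z_2}\frac{e^{h(z)}}{(z-q)^2}\,\di z ,
$$
where the path lies in $\UH$ except possibly for its endpoints. We also put $\Delta_h(z_1,z_2;\infty):=\Delta_h(z_1,z_2)$.

\begin{proposition}\label{PR_weight}
Let $h\in\B_\beta$ and let $z_1,z_2\in\overline\UH$ be distinct.
\begin{itemize}
\item[(i)] If $\beta<\beta_0$, then $|\Delta_h(z_1,z_2;q)|\ge c(\beta)>0$ for all $q\in(\overline\LH\cup\{\infty\})\setminus\{z_1,z_2\}$.
\item[(ii)] If $\beta=\beta_0$, then $\Delta_h(z_1,z_2;q)\ne0$ for all $q\in\LH$.
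\end{itemize}
\end{proposition}

\begin{proof}
(i) By continuity we may assume that $z_1,z_2\in\UH$. For real $q$, the map $w=1/(q-z)$ is an automorphism of~$\UH$, and $\Delta_h(z_1,z_2;q)=\Delta_g(w_1,w_2)$, where $g(w):=h(q-1/w)$ belongs to $\B_\beta$ and $w_j:=1/(q-z_j)$. So the inequality holds on $\R\cup\{\infty\}$, and it holds there also for $th$, $t\in[0,1]$, in place of~$h$.

The function $q\mapsto\Delta_{th}(z_1,z_2;q)$ is holomorphic in a neighbourhood of $\overline\LH\cup\{\infty\}$, depends continuously on~$t$, and equals $1$ for $t=0$. By the Argument Principle it has no zeros in~$\LH$. The Minimum Modulus Principle gives~(i).

(ii) Apply (i) to $th$ and let $t\to1^-$. By Hurwitz's Theorem, $\Delta_h(z_1,z_2;\cdot)$ either has no zeros in $\LH$ or vanishes identically. In the latter case the Cauchy integral $\int_{z_1}^{z_2}e^{h(z)}(q-z)^{-1}\di z$, taken along a circular arc, would vanish everywhere off this arc. This is impossible, because it has a non-zero jump across the arc.
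\end{proof}

\section{The Maximum Principle}\label{SS_max}

In this section and the next one we write $\beta:=\beta_0$, and $h$ is an arbitrary function in $\B_{\beta}$ with $f_h(-1)=f_h(1)$. Such functions exist by Lemma~\ref{LM_existence}. Denote by $\Gamma$ the upper half of the unit circle, oriented from $-1$ to~$1$. Thus
\begin{equation}\label{EQ_closed}
\int_\Gamma e^{h}\,\di z=0 .
\end{equation}
Note that by~\eqref{EQ_Pick}, every $g\in\B_\beta$ is $O\big(\log(2/\Im z)\big)$ on~$\Gamma$, and hence is square integrable on~$\Gamma$.

\begin{proposition}\label{PR_max}
After adding a suitable imaginary constant to $h$, we have
\begin{equation}\label{EQ_max}
\Re\int_\Gamma e^h(g-h)\,\di z\ge0\quad\text{for all }g\in\B_\beta,
\end{equation}
and
\begin{equation}\label{EQ_transversality}
\int_\Gamma z\,e^h\,\di z=-i\mu\quad\text{for some }\mu\ge0 .
\end{equation}
\end{proposition}

\begin{proof}
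The set
$$
\mathcal C:=\Big\{\int_\Gamma e^h(g-h+2\omega z)\,\di z\;:\;g\in\B_\beta,\ \omega\in\overline\UH\Big\}
$$
is convex and contains~$0$. Suppose that $0$ is an interior point of~$\mathcal C$. Choose pairs $(g_j,\omega_j)$, $j=1,2,3$, such that the corresponding points $c_j\in\mathcal C$ are the vertices of a triangle containing $0$ in its interior. For small $\varepsilon>0$ and $s$ in the simplex $\Sigma:=\{s_j\ge0,\ s_1+s_2+s_3=1\}$, put
$$
h_s:=h+\varepsilon\sum_js_j(g_j-h)\in\B_\beta,\qquad\omega_s:=\varepsilon\sum_js_j\omega_j,\qquad
J_t(s):=\int_\Gamma\frac{e^{th_s(z)}}{(1-\omega_sz)^2}\,\di z .
$$
We have $|e^{h_s}-e^h-e^h(h_s-h)|\le|h_s-h|^2/2$. Together with~\eqref{EQ_closed} this gives
$$
J_1(s)=\varepsilon\sum_js_jc_j+O(\varepsilon^2)
$$
uniformly in~$s$. Fix $\varepsilon$ so small that $J_1|_{\partial\Sigma}$ has non-zero winding number about~$0$. The same is then true of $J_t|_{\partial\Sigma}$ for $t<1$ close to~$1$, and so $J_t(s)=0$ for some $s\in\Sigma$. This contradicts Proposition~\ref{PR_weight}\,(i), applied to $th_s\in\B_{t\beta}$ and $q:=1/\omega_s\in\overline\LH\cup\{\infty\}$.

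Thus $\mathcal C$ lies in a closed half-plane bounded by a line through~$0$. Adding an imaginary constant to $h$ rotates~$\mathcal C$, so we may assume that $\mathcal C\subset\{\Re w\ge0\}$. Taking $\omega=0$ we get~\eqref{EQ_max}, and taking $g=h$ we get~\eqref{EQ_transversality}.
\end{proof}

From now on $h$ is normalized as in Proposition~\ref{PR_max}. We define the \textsl{adjoint function} $\psi$ and the \textsl{switching function} $V$ by
$$
\psi(q):=\int_\Gamma\frac{e^{h(z)}}{q-z}\,\di z,\quad q\in\C\setminus\Gamma,\qquad\quad V(x):=\Im\psi(x),\quad x\in\R\setminus\{\pm1\}.
$$
The function $\psi$ is holomorphic in $\C\setminus\Gamma$ and at~$\infty$. It does not vanish identically, since it jumps across~$\Gamma$. By~\eqref{EQ_closed} and~\eqref{EQ_transversality},
\begin{equation}\label{EQ_infinity}
\psi(q)=-i\mu q^{-2}+O(q^{-3})\quad\text{as }q\to\infty .
\end{equation}
Let $u\in L^\infty(\R)$ stand for the boundary values of $\Re h$.

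\begin{proposition}\label{PR_adjoint}
The following statements hold.
\begin{itemize}
\item[(i)] $u=-\pi\beta$ a.e.\ on the set $\{V>0\}$, and $u=0$ a.e.\ on the set $\{V<0\}$.
\item[(ii)] The function $Q(q):=(q^2-1)^2\psi'(q)$ has positive real part in~$\LH$.
\item[(iii)] $V(x)\to-\infty$ as $x\to\pm1$, and $V$ has finitely many zeros.
\item[(iv)] If $V>0$ on an interval $(a,b)$, possibly unbounded, then
$$
\Re\psi'(x)\le\beta\Big(\frac1{x-a}+\frac1{b-x}\Big)V(x),\qquad x\in(a,b).
$$
\end{itemize}
\end{proposition}

\begin{proof}
(i) Let $v$ be a real measurable function with compact support in $\R\setminus\{\pm1\}$ such that $-\pi\beta\le u+v\le0$ a.e. Then
$$
g(z):=h(z)+\frac1{\pi i}\int_\R\frac{v(x)}{x-z}\,\di x
$$
belongs to $\B_\beta$, and~\eqref{EQ_max} becomes $\int_\R vV\,\di x\ge0$. Since $v$ is arbitrary, (i) follows.

(ii) Fix $x\in\R\setminus\{\pm1\}$ and consider the vector field
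$$
\xi_x(z):=\frac1{x-z}-\frac{x+z}{x^2-1}=\frac{z^2-1}{(x^2-1)(x-z)} .
$$
It is the vector field of the chordal Loewner equation, corrected by a real affine term so as to vanish at~$\pm1$. For small $\varepsilon>0$ the map $z\mapsto z+\varepsilon\xi_x(z)$ sends $\UH$ into itself. Hence $g_\varepsilon(z):=h\big(z+\varepsilon\xi_x(z)\big)$ belongs to~$\B_\beta$. On $\Gamma$ we have $|z^2-1|=2\Im z$, so by~\eqref{EQ_Pick} the quotients $(g_\varepsilon-h)/\varepsilon$ are uniformly bounded there. Therefore, \eqref{EQ_max} yields $\Re\int_\Gamma e^hh'\xi_x\,\di z\ge0$. Integrating by parts and using~\eqref{EQ_closed}, we find that
\begin{equation}\label{EQ_parts}
\int_\Gamma e^hh'\xi_x\,\di z=-\int_\Gamma e^h\xi_x'\,\di z=\psi'(x).
\end{equation}
Thus $\Re Q\ge0$ on $\R\setminus\{\pm1\}$.

Since $\Gamma$ is orthogonal to $\R$, for $q\in\overline\LH$ close to $\pm1$ and $z\in\Gamma$ the distance $|q-z|$ is comparable to $|q\mp1|+|z\mp1|$. Hence
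\begin{equation}\label{EQ_near-one}
\psi'(q)=O\big(1/|q\mp1|\big),\quad Q(q)=O\big(|q\mp1|\big)\qquad\text{as }q\to\pm1,\ q\in\overline\LH .
\end{equation}
By~\eqref{EQ_infinity} and~\eqref{EQ_near-one}, the function $Q(q)-2i\mu q$ is bounded and continuous in~$\overline\LH$. Its real part is non-negative on $\R$, and hence in~$\LH$. Since $\mu\ge0$, we conclude that $\Re Q\ge0$ in~$\LH$. If $\Re Q$ vanished at a point of $\LH$, then $Q$ would be constant. By~\eqref{EQ_near-one} and~\eqref{EQ_infinity} this would force $\psi\equiv0$, which is not the case.

(iii) By (ii) and Harnack's inequality, there is $\kappa>0$ such that $\Re Q(\pm1-iy)\ge4\kappa y$ for $0<y<1$. For $q=\pm1-iy$ we have $(q^2-1)^2=-4y^2\big(1+O(y)\big)$ and $Q(q)=O(y)$. So
$$
\frac{\di}{\di y}\Im\psi(\pm1-iy)=-\Re\psi'(\pm1-iy)=\frac{\Re Q(\pm1-iy)}{4y^2}+O(1)\ge\frac\kappa y+O(1).
$$
It follows that $\Im\psi(\pm1-iy)\to-\infty$ as $y\to0^+$. By~\eqref{EQ_near-one}, the oscillation of $\psi$ on small half-circles in $\overline\LH$ centred at $\pm1$ is bounded. Hence $V(x)\to-\infty$ as $x\to\pm1$. As $V$ is real-analytic on both arcs of $(\R\cup\{\infty\})\setminus\{\pm1\}$, it has finitely many zeros.

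(iv) By (i) and (iii), $u$ is a step function, and $V(x_j)=0$ at each of its finitely many jump points $x_j\in\R$. The Schwarz integral formula gives $h'=ip$, where
$$
p(z):=-\frac1\pi\int_\R\frac{u(s)}{(s-z)^2}\,\di s=-\frac1\pi\int_\R\frac{u(s)+\pi\beta}{(s-z)^2}\,\di s,\qquad z\in\UH .
$$
This is a real rational function, which vanishes at $\infty$ and has only simple poles, located at the points~$x_j$. Let $x\in(a,b)$. Since $u+\pi\beta$ vanishes on $(a,b)$ and does not exceed $\pi\beta$ elsewhere,
\begin{equation}\label{EQ_p}
-p(x)\le\beta\int_{\R\setminus(a,b)}\frac{\di s}{(s-x)^2}=\beta\Big(\frac1{x-a}+\frac1{b-x}\Big).
\end{equation}
The real rational function $p\,\xi_x$ is bounded at $\infty$, so
$$
p(z)\xi_x(z)=\frac{p(x)}{x-z}+\sum_j\frac{d_j}{x_j-z}+d_0
$$
with real coefficients $d_j$ and $d_0$. Substituting this into~\eqref{EQ_parts} and using~\eqref{EQ_closed}, we obtain
$$
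\psi'(x)=ip(x)\psi(x)+i\sum_jd_j\psi(x_j).
$$
The numbers $\psi(x_j)$ are real. Hence $\Re\psi'(x)=-p(x)V(x)$, and (iv) follows from~\eqref{EQ_p}.
\end{proof}

\section{Extremal functions}\label{SS_extremal}

We now show that statements (ii) and (iv) of Proposition~\ref{PR_adjoint} leave no room for switching outside $(-1,1)$. The tool is the following inequality.

\begin{lemma}\label{LM_Herglotz}
Let $R$ be holomorphic in $\LH$ and in a neighbourhood of $[-1,1]$, with $\Re R\ge0$ in~$\LH$. Then
$$
-\int_{-1}^1w\,\Im R(w)\,\di w\le\frac2\pi\int_{-1}^1(1-w^2)\Re R(w)\,\di w .
$$
\end{lemma}

\begin{proof}
By the Herglotz representation,
$$
R(w)=i\alpha_0+i\alpha_1w+\frac i\pi\int_\R\Big(\frac1{s-w}-\frac s{1+s^2}\Big)\di\sigma(s),\qquad w\in\LH,
$$
where $\alpha_0\in\R$, $\alpha_1\ge0$, and $\sigma$ is a positive measure with $\int_\R(1+s^2)^{-1}\di\sigma(s)<\infty$. In a neighbourhood of $[-1,1]$ this measure has the smooth density $\Re R$. So for $w\in[-1,1]$ the value $\Im R(w)$ is given by the corresponding principal value integral, and
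$$
\int_{-1}^1w\,\Im R(w)\,\di w=\frac{2\alpha_1}3+\frac1\pi\int_\R\Lambda(s)\,\di\sigma(s),
$$
where
$$
\Lambda(s):=\mathrm{p.v.}\!\int_{-1}^1\frac{w\,\di w}{s-w}=s\log\Big|\frac{s+1}{s-1}\Big|-2 .
$$
The inequality $\operatorname{artanh}t\ge t$, $t\in[0,1)$, shows that $\Lambda(s)\ge0$ for $|s|>1$ and $\Lambda(s)\ge-2(1-s^2)$ for $|s|<1$. This proves the lemma.
\end{proof}

\begin{proposition}\label{PR_outer}
We have $V(x)\le0$ for all real $x$ with $|x|>1$.
\end{proposition}

\begin{proof}
Suppose not, and let $(a,b)$ be a component of the set $\{x\in\R:|x|>1,\ V(x)>0\}$. By Proposition~\ref{PR_adjoint}\,(iii), $a,b\ne\pm1$, so $V$ vanishes at the finite endpoints of this interval. If one of the endpoints is infinite, then~\eqref{EQ_infinity} and $\mu\ge0$ imply that $\mu=0$. In that case $V(x)=O(|x|^{-3})$ and $Q$ is holomorphic at~$\infty$.

Let $T$ be a M\"obius automorphism of $\UH$ that maps $(-1,1)$ onto $(a,b)$, and put
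$$
r(w):=\frac{T(w)^2-1}{\sqrt{T'(w)}},\qquad w\in(-1,1).
$$
Then $r>0$. Moreover, $1/\sqrt{T'}$ is an affine function, and direct differentiation gives $r''=2(T')^{3/2}>0$. So $r$ is convex.

We claim that $T$ can be chosen so that $r'(0)=0$. The function $r(w)/\sqrt{1-w^2}$ tends to $+\infty$ as $w\to\pm1$, so it attains its minimum at some $\tau\in(-1,1)$. Replace $T$ by $T\circ S$, where $S(w):=(w+\tau)/(1+\tau w)$. Since $S'(w)=(1-S(w)^2)/(1-w^2)$, the function $r(w)/\sqrt{1-w^2}$ is then replaced by its composition with~$S$. The new function has its minimum at~$0$, which proves the claim. By convexity we now have $wr'(w)\ge0$, and hence
\begin{equation}\label{EQ_convex}
\big(w\,r(w)^2\big)'\ge r(w)^2,\qquad w\in(-1,1).
\end{equation}

Put $W:=V\circ T$ and $R:=Q\circ T$. By Proposition~\ref{PR_adjoint}\,(ii), $R$ satisfies the hypotheses of Lemma~\ref{LM_Herglotz}. On $(-1,1)$ we have $W>0$ and $R=r^2\,(\psi\circ T)'$. Note also that
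$$
\Big(\frac1{T(w)-a}+\frac1{b-T(w)}\Big)T'(w)=\frac2{1-w^2}.
$$
Therefore, using Proposition~\ref{PR_adjoint}\,(iv), we get
\begin{equation}\label{EQ_R}
\Im R=r^2W',\qquad(1-w^2)\Re R\le2\beta\,r^2W\qquad\text{on }(-1,1).
\end{equation}
The product $r^2W$ tends to $0$ as $w\to\pm1$. This is clear at a point corresponding to a finite endpoint of $(a,b)$. At a point corresponding to an infinite endpoint, $r^2$ has a double pole, while $W$ vanishes to order at least three. So we may integrate by parts. By~\eqref{EQ_convex}, \eqref{EQ_R} and Lemma~\ref{LM_Herglotz},
$$
\int_{-1}^1r^2W\,\di w\le\int_{-1}^1(wr^2)'\,W\,\di w=-\int_{-1}^1w\,\Im R\,\di w\le\frac{4\beta}\pi\int_{-1}^1r^2W\,\di w .
$$
The integral on the left is finite and positive. Hence $\beta\ge\pi/4$, which contradicts~\eqref{EQ_beta0}.
\end{proof}

\begin{remark}
Inside $(-1,1)$ the role of $x^2-1$ is played by the concave function $1-x^2$, and the above argument does not apply. Indeed, $V$ must be positive somewhere, since $h$ is not constant.
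\end{remark}

It remains to deal with the switching points in $(-1,1)$. The next argument was suggested by the theorem of Stein and Weiss~\cite{SW} that the distribution function of the Hilbert transform of a characteristic function depends only on the measure of the set. That theorem itself is not needed.

\begin{proposition}\label{PR_inner}
We have $\beta_0=\beta_*$, and $e^{h(z)}=e^{i\alpha}G_{\beta_*}'(x_*z)$ for some $\alpha\in\R$.
\end{proposition}

\begin{proof}
By Propositions~\ref{PR_adjoint} and~\ref{PR_outer}, the set $N:=\{V>0\}$ is a finite union of intervals with $\overline N\subset(-1,1)$. Moreover, $u=-\pi\beta$ a.e.\ on $N$ and $u=0$ a.e.\ on $\R\setminus N$. The set $N$ is not empty, because $h$ is not constant. We no longer need the normalization of Proposition~\ref{PR_max}. So, changing $h$ by an imaginary constant, we may assume that
$$
h(z)=i\beta\int_N\frac{\di s}{s-z},\qquad z\in\UH .
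$$
The imaginary part of the last integral lies in $(0,\pi)$. Hence
$$
E(z):=\exp\int_N\frac{\di s}{s-z}\qquad\text{and}\qquad P:=\frac{1+E}{1-E}
$$
are real rational functions mapping $\UH$ into itself, and $e^h=G_\beta'\circ P$. We have $0<E<1$ on $[1,+\infty)$ and $E>1$ on $(-\infty,-1]$. Therefore, $P>1$ on the first of these rays and $P<-1$ on the second, and $P$ has no poles on them. Since $E(z)=1-|N|/z+O(z^{-2})$ at~$\infty$, it follows that
$$
P(z)=\frac{2z}{|N|}+\lambda_0+\sum_j\frac{\lambda_j}{s_j-z},\qquad\lambda_0\in\R,\quad\lambda_j>0,\quad s_j\in(-1,1),
$$
where the sum is finite and possibly empty.

Put $\rho:=1/P'$ and $\Phi:=G_\beta\circ P$, so that $e^h=\rho\,\Phi'$. On each of the two rays, $\rho$ is positive, is non-decreasing as a function of $|x|$, and tends to $|N|/2$ at infinity. Furthermore, $\rho'(z)=O(|z|^{-3})$ and $\Phi(z)=O(|z|)$ as $z\to\infty$ in~$\overline\UH$.

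In~\eqref{EQ_closed}, replace $\Gamma$ by the path that goes from $-1$ to $-L$ along~$\R$, then to $L$ along a half-circle in~$\UH$, and then to $1$ along~$\R$. Integrating by parts and letting $L\to+\infty$, we obtain
\begin{equation}\label{EQ_average}
0=\rho(1)\Phi(1)+\int_1^{+\infty}\!\!\Phi\,|\rho'|\,\di x-\rho(-1)\Phi(-1)-\int_{-\infty}^{-1}\!\Phi\,|\rho'|\,\di x .
\end{equation}
By Lemma~\ref{LM_example} and~\eqref{EQ_symmetry}, $\Re\Phi\ge\delta(\beta)$ on $[1,+\infty)$ and $-\Re\Phi\ge\delta(\beta)$ on $(-\infty,-1]$. The total weight assigned to each ray in~\eqref{EQ_average} is $|N|/2$. Taking real parts, we get $0\ge|N|\,\delta(\beta)$. Thus $\beta\ge\beta_*$, and by~\eqref{EQ_beta0}, $\beta_0=\beta_*$.

Now $\delta(\beta)=0$. So each of the four terms in~\eqref{EQ_average}, taken with its sign, has non-negative real part, and all these real parts must vanish. By Lemma~\ref{LM_example}, $P(\pm1)=\pm x_*$. Since $P$ is strictly increasing on $[1,+\infty)$, we have $\Re\Phi>0$ on $(1,+\infty)$, and hence $\rho'=0$ there. Therefore, $P$ is affine, i.e.\ $P(z)=x_*z$.
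\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{TH_extremal}]
By Proposition~\ref{PR_inner}, $\beta_0=\beta_*$. Let $h\in\B_{\beta_*}$, and suppose that $f_h(z_1)=f_h(z_2)$ for distinct $z_1,z_2\in\overline\UH$. By Lemma~\ref{LM_existence} both points are real. In particular, $f_h$ is univalent in~$\UH$. After an affine automorphism of $\UH$ we may assume that $\{z_1,z_2\}=\{-1,1\}$, and the remaining assertion follows from Proposition~\ref{PR_inner}.
\end{proof}

\begin{proof}[\bfseries Proof of Theorem~\ref{TH_main}]
We may assume that $M_f=1$. Then $f$ is Lipschitz and extends continuously to~$\overline\UD$. Let $\varphi(z):=(z-i)/(z+i)$ and $h:=\log(f'\circ\varphi)\in\B_{\beta_*}$. Take distinct points $\zeta_1,\zeta_2\in\overline\UD$. Rotating the disk if necessary, we may assume that $\zeta_j\ne1$, so that $\zeta_j=\varphi(z_j)$ with $z_j\in\overline\UH$. Since $\varphi'(z)=2i/(z+i)^2$, we have
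\begin{equation}\label{EQ_disk}
\frac{f(\zeta_2)-f(\zeta_1)}{\zeta_2-\zeta_1}=\Delta_h(z_1,z_2;-i).
\end{equation}
As $\beta_0=\beta_*$, the right-hand side is not zero by Proposition~\ref{PR_weight}\,(ii). Hence $f$ is injective in $\overline\UD$, and $\gamma\ge e^{\pi\beta_*}$. The opposite inequality is Theorem~\ref{TH_Gevirtz}.
\end{proof}

\section{A sufficient condition for quasiconformal extendibility}\label{SS_qc}

By Theorem~\ref{TH_Becker}, the condition $M_f\le e^{\pi\beta}m_f$ with $\beta<1/2$ guarantees a $2\beta$-quasiconformal extension to~$\C$. We can now give the exact range of $\beta$ for which some uniform bound on the dilatation exists. We use a theorem of Tukia~\cite{Tukia}, see also~\cite{Kovalev}: every $L$-bi-Lipschitz map $\partial\UD\to\C$ extends to an $L'$-bi-Lipschitz homeomorphism of~$\C$, where $L'$ depends only on~$L$.

\begin{corollary}\label{CR_qc}
For each $\beta\in(0,\beta_*)$ there is $k\in(0,1)$ such that every non-constant holomorphic function $f$ in $\UD$ with $M_f\le e^{\pi\beta}m_f$ extends to a $k$-quasiconformal automorphism of~$\C$. For $\beta=\beta_*$ there is no such~$k$.
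\end{corollary}

\begin{proof}
Let $\beta<\beta_*$ and $M_f=1$. By~\eqref{EQ_disk} and Proposition~\ref{PR_weight}\,(i),
$$
c(\beta)|\zeta_1-\zeta_2|\le|f(\zeta_1)-f(\zeta_2)|\le|\zeta_1-\zeta_2|,\qquad\zeta_1,\zeta_2\in\overline\UD,
$$
with $c(\beta)>0$. Extend $f$ to $\C\setminus\overline\UD$ by means of Tukia's extension of $f|_{\partial\UD}$. The resulting homeomorphism of $\C$ is sense-preserving and bi-Lipschitz, with a constant depending only on~$\beta$. This proves the first assertion.

Suppose that a uniform bound $k<1$ exists for $\beta=\beta_*$. Then the restrictions of $G_{\beta_*}$ to the disks $\{z:|z-in|<n\}$, $n\in\mathbb N$, have $k$-quasiconformal extensions to~$\C$. These extensions coincide on the first disk. So a subsequence converges locally uniformly to a quasiconformal automorphism of~$\C$, see \cite[Chapter~II, \S5]{LV}. The limit equals $G_{\beta_*}$ on $\overline\UH$, which contradicts~\eqref{EQ_touch}.
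\end{proof}

The constant $c(\beta)$ was obtained by a compactness argument, so this proof gives no explicit value of~$k$. We leave the following question open.

\begin{problem}
For $\beta\in(0,\beta_*)$, find $c(\beta)$ and the least admissible $k$ in Corollary~\ref{CR_qc}.
\end{problem}

\end{document}
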